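# A short proof of the orthogonality theorem for matrix exceptional polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink, Morey and Román constructed matrix exceptional polynomials by a Darboux transformation. Their main theorem says that these polynomials are orthogonal eigenfunctions of the transformed operator, and gives their norms. We give a short self-contained proof under fewer hypotheses. After division by the seed function, the differential operator becomes $v\mapsto (v'R)'$, and orthogonality follows from the product rule. The same formula gives the exact condition on the seed, a completeness test, and a short treatment of the Laguerre example.

## 1. Previous work and what is new

The main theorem of Koelink, Morey and Román is [KMR, Theorem 5.1], restated as Theorem 1 below. Their proof follows the scalar argument of Gómez-Ullate, Kamran and Milson [GKM, §3]: factor the operator as $T_0=AB+\lambda$ and show that $-B$ is adjoint to $A$. In the matrix case this takes six ingredients:

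1. the intertwining theorem of [EGR, GV];
2. the construction of $B$ and two factorization identities [KMR, Lemma 3.4];
3. the symmetry equations of Durán and Grünbaum [DG];
4. a noncommutative Pearson equation, verified by differentiating it and cancelling twelve terms [KMR, Lemma 4.3];
5. a second computation, identifying the formal adjoint of $A$ with $-B$ [KMR, Proposition 4.4];
6. inclusions between products of the closures and adjoints of $A$ and $B$.

Bono Parisi, Durán and Zurrián [BDZ] later developed a more flexible construction. To obtain formal orthogonality, they take the identity in item 4 as a hypothesis. I know of no proof of the full theorem other than the original one.

**What is new.** Section 3 proves the whole theorem without quoting any of these results. It uses only calculus and the definitions of adjoint and closure. The simplifications are these.

- The operator $B$ never appears, so items 2, 5 and 6 are not needed.
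- Items 3 and 4 are replaced by one observation: if $v\mapsto v''R+v'Q$ is formally symmetric, then $Q-Q^*$ is constant.
- Two hypotheses of [KMR] are dropped: that $B$ maps polynomials into $L^2(W)$, and that polynomials are dense in $L^2(\widehat W)$.

Sections 4 and 5 contain applications and are not needed for Theorem 1.

**Credit.** Dividing by a known solution is Jacobi's classical device, also called the ground state substitution. For its matrix form, and the associated "prepared" or "conjoined" solutions, see [Ha, Re, Co]. The contribution here is its use in place of the factorization argument. The kernel argument at the end of Section 3 is the usual one for Darboux intertwining, included to keep the proof self-contained.

## 2. The theorem

Let $I=(a,b)$ be a possibly unbounded interval. Functions take values in row vectors of length $N$, and $\mathrm{Pol}$ is the space of row polynomials. Operators act from the right, so $fXY=(fX)Y$. They act on matrices row by row.

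A *weight* is a continuous Hermitian $N\times N$ matrix function $W$ on $I$ that is positive definite almost everywhere and has finite moments of all orders. Put $\langle f,g\rangle_W=\int_I fWg^*\,dx$.

The following hypotheses are all among the standing assumptions of [KMR, §§3–5].

**(H1)** $W$ is a $C^2$ weight and $\mathrm{Pol}$ is dense in $L^2(W)$. The operator
$$fT_0=f''F_2+f'F_1+fF_0$$
has polynomial coefficients and is essentially self-adjoint on $\mathrm{Pol}$. The monic matrix orthogonal polynomials $P_n$ satisfy
$$\langle P_n,P_m\rangle_W=\delta_{nm}H_n,\qquad P_nT_0=\Gamma_nP_n .$$

**(H2)** The *seed* $\phi$ is a $C^2$ matrix function on $I$, invertible off a finite set, with $\phi T_0=\lambda\phi$ for some $\lambda\in\mathbb R$. Put $U=\phi^{-1}\phi'$. There is a matrix polynomial $\Upsilon$ such that $U\Upsilon$ is a polynomial and
$$\widehat W=\Upsilon^{-1}WF_2^*(\Upsilon^{-1})^*$$
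is defined throughout $I$ and is a weight.

**(H3)** The functions $\phi'F_2W\phi^*$ and $\phi F_1W\phi^*$ tend to $0$ at the same endpoint of $I$.

**(H4)** $\bigl[\,pWF_2^*(\Upsilon^{-1})^*q^*\,\bigr]_a^b=0$ for all $p,q\in\mathrm{Pol}$.

Define
$$fA_0=f'-fU,\qquad A=A_0\Upsilon,\qquad \widehat P_n=P_nA .$$
By (H2), $A$ preserves $\mathrm{Pol}$. As in [KMR], the transformed differential operator is $T_1=\Upsilon^{-1}\widehat T_1\Upsilon$, where $f\widehat T_1=f''F_2+f'G_1+fG_0$ and
$$
\begin{aligned}
G_1&=F_2'+F_1+UF_2-F_2U,\\
G_0&=F_1'+F_0-F_1U+UG_1+2U'F_2 .
\end{aligned}\tag{1}
$$

Regard $A$ also as an operator from $\mathrm{Pol}\subset L^2(W)$ to $L^2(\widehat W)$. We check below that it is closable. The self-adjoint operator used in [KMR] is
$$S_1=\lambda-A^*\overline A ,$$
where $A^*$ is applied first.

**Theorem 1.** *Assume (H1)–(H4). For all $n,m\ge0$:*

1. *The rows of $\widehat P_n$ lie in the domain of $S_1$, and*
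$$\widehat P_nS_1=\widehat P_nT_1=\Gamma_n\widehat P_n .$$
2. *We have*
$$\int_a^b\widehat P_n\widehat W\widehat P_m^{\,*}\,dx=\delta_{nm}\widehat H_n,\qquad \widehat H_n=H_n(\lambda-\Gamma_n)^* .$$
3. *The matrix $\widehat H_n$ is positive semidefinite. It is positive definite, equivalently $\det\widehat H_n\neq0$, if and only if $\lambda\notin\sigma(\Gamma_n)$. This holds in particular whenever $\widehat P_n$ has an invertible leading coefficient.*

The last sentence gives strict positivity under the further assumption of [KMR] that $A$ preserves invertibility of leading coefficients.

## 3. Proof of Theorem 1

Put $T=T_0-\lambda$. Let $\Omega\subset I$ be the set where $\phi$, $W$ and $\widehat W$ are invertible. It is open and has full measure. An identity between continuous functions on $I$ therefore need only be checked on $\Omega$.

**Step 1. Divide by the seed.** Since $\phi A=0$ and $\phi T=0$, the product rule gives, for $g=v\phi$,
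$$
gA=v'\phi\Upsilon,\qquad (gT)W\phi^*=v''R+v'Q=:\ell v, \tag{2}
$$
where
$$R=\phi F_2W\phi^*\in C^2(I),\qquad Q=(2\phi'F_2+\phi F_1)W\phi^*\in C^1(I).$$

**Step 2. Symmetry forces $Q=R'$.** Let $\ell^\dagger v=(vR^*)''-(vQ^*)'$ be the formal adjoint of $\ell$. For $p=u\phi\in\mathrm{Pol}$ and $v\in C_c^\infty(\Omega)$,
$$\langle pT,v\phi\rangle_W=\int(\ell u)v^*=\int u(\ell^\dagger v)^*=\bigl\langle p,(\ell^\dagger v)(W\phi^*)^{-1}\bigr\rangle_W .$$
Thus $v\phi\in\operatorname{Dom}T^*$ and $((v\phi)T^*)W\phi^*=\ell^\dagger v$. By (H1), $T^*$ is symmetric. So for $u,v\in C_c^\infty(\Omega)$,
$$\int(\ell^\dagger u)v^*=\int u(\ell^\dagger v)^*=\int(\ell u)v^* .$$
Hence $\ell=\ell^\dagger$. Comparing the coefficients of $v''$, $v'$ and $v$ gives
$$R=R^*,\qquad Q+Q^*=2R',\qquad (R'-Q^*)'=0\qquad\text{on } I. \tag{3}$$
Therefore $Q-Q^*=2(R'-Q^*)$ is constant. By (H3), $Q$ tends to $0$ at an endpoint, so this constant is $0$. Thus $Q=R'$, that is,
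$$\ell v=(v'R)'. \tag{4}$$

**Step 3. Apply the product rule.** Let $p=u\phi$ and $q=v\phi$ be in $\mathrm{Pol}$. By (2) and (4),
$$
\begin{aligned}
(pA)\widehat W(qA)^*+pW(qT)^*
&=u'(v'R)^*+u\bigl((v'R)'\bigr)^*\\
&=\bigl(u(v'R)^*\bigr)'
=\bigl(pWF_2^*(\Upsilon^{-1})^*(qA)^*\bigr)' .
\end{aligned}\tag{5}
$$
Both terms on the left are integrable, because the weights have finite moments. Integrate over $I$ and apply (H4) to the polynomials $p$ and $qA$. This gives
$$
\langle pA,qA\rangle_{\widehat W}=\langle p,\,q(\lambda-T_0)\rangle_W\qquad(p,q\in\mathrm{Pol}). \tag{6}
$$

**Step 4. Read off the theorem.** Applying (6) to the rows of $P_n$ and $P_m$ gives
$$\langle\widehat P_n,\widehat P_m\rangle_{\widehat W}=\langle P_n,(\lambda-\Gamma_m)P_m\rangle_W=\delta_{nm}H_n(\lambda-\Gamma_n)^* .$$
This is part 2.

In particular, $\widehat H_n$ is the Gram matrix of the rows of $\widehat P_n$. It is therefore semidefinite, and it is definite exactly when these rows are linearly independent. They are independent if the leading coefficient is invertible. Since $H_n$ is invertible, $\det\widehat H_n\ne0$ if and only if $\lambda\notin\sigma(\Gamma_n)$. This is part 3.

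Integration by parts shows that $\operatorname{Dom}A^*$ contains the dense set $C_c^\infty(\Omega)$, so $A$ is closable. By the definition of the adjoint, (6) says that $qA\in\operatorname{Dom}A^*$ and
$$(qA)A^*=q(\lambda-T_0)\in\mathrm{Pol}.$$
Hence $qA\in\operatorname{Dom}S_1$ and $(qA)S_1=qT_0A$. This gives $\widehat P_nS_1=\Gamma_n\widehat P_n$.

Finally,
$$
\begin{aligned}
fA_0\widehat T_1&=f'''F_2+f''(G_1-UF_2)+f'(G_0-UG_1-2U'F_2)+f\,(\cdots),\\
fT_0A_0&=f'''F_2+f''(F_2'+F_1-F_2U)+f'(F_1'+F_0-F_1U)+f\,(\cdots).
\end{aligned}
$$
By (1), the difference of these two operators is multiplication by a matrix function. Both operators annihilate $\phi$, which is invertible on $\Omega$, so the difference is zero. Thus $AT_1=T_0A$ and $\widehat P_nT_1=\Gamma_n\widehat P_n$. This completes part 1. ∎

**Remark.** In (H2), as in [KMR, Definition 4.2], $\widehat W$ is defined at every point of $I$. One may also allow finitely many zeros of $\det\Upsilon$ in $I$, at points where $W$ is positive definite. Indeed, the function differentiated in (5) is $pW\rho^*$, where $\rho=(qA)\Upsilon^{-1}F_2$ is rational. Its derivative is integrable, so it is bounded near such a point for every $p$. Hence $\rho$ has no pole there, and (6) follows as before.

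## 4. The exact condition on the seed, and completeness

Hypothesis (H3) served only to show that the constant $Q-Q^*$ vanishes. The identity $Q=Q^*$ is the one derived in [KMR, Lemma 4.3] and assumed in [BDZ]. It can be checked at a single point, and it is also necessary.

**Proposition 2.** *Assume (H1), (H2) and (H4), and fix $x_0\in I$.*

(a) *If $Q(x_0)$ is Hermitian, then all conclusions of Theorem 1 hold. Conversely, if part 2 of Theorem 1 holds, then $Q(x_0)$ is Hermitian.*

(b) *Suppose that $Q(x_0)$ is Hermitian and $\Omega=I$. If*
$$\int_I cR^{-1}c^*\,dx=\infty\quad\text{for every constant row }c\ne0,$$
*then the rows of the $\widehat P_n$ span a dense subspace of $L^2(\widehat W)$.*

Part (b) is an explicit test for the criterion $\lambda\notin\sigma_p(S_1)$ of [KMR, Proposition 5.3]. For $N=1$ its hypothesis is the familiar one that the partner eigenfunction is not square integrable; compare [GKM, §3].

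*Proof.* The equations (3) were obtained without (H3). They give
$$\ell v=(v'R)'+v'C,\qquad C=\tfrac12(Q-Q^*)\ \text{ constant}.$$
If $Q(x_0)$ is Hermitian, then $C=0$ and Steps 3 and 4 apply unchanged.

For the two remaining assertions, (6) holds, because it is equivalent to part 2 by linearity. Let $f=u\phi$ with $u\in C_c^\infty(\Omega)$. By Step 2, $f$ lies in the domain of $T^*=\overline T$, and $fT^*=fT$. Choose $p_k\in\mathrm{Pol}$ with $p_k\to f$ and $p_kT\to fT$ in $L^2(W)$.

By (6), $(p_kA)$ is a Cauchy sequence in $L^2(\widehat W)$. Convergence in either weighted space implies convergence as distributions on $\Omega$. Therefore
$$p_kA\to fA\quad\text{in }L^2(\widehat W). \tag{7}$$

To finish (a), note that (6) now extends to $f=u\phi$ and $g=v\phi$ with $u,v\in C_c^\infty(\Omega)$. By (2),
$$0=\langle fA,gA\rangle_{\widehat W}+\langle f,gT\rangle_W=\int u(v'C)^* .$$
Since $u$ and $v$ are arbitrary, $C=0$.

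For (b), let $h\in L^2(\widehat W)$ be orthogonal to all rows of all $\widehat P_n$. By (7), $h$ is orthogonal to $u'\phi\Upsilon$ for every $u\in C_c^\infty(I)$. Hence $h\widehat W(\phi\Upsilon)^*$ equals a constant row $c$ almost everywhere. Since $R=(\phi\Upsilon)\widehat W(\phi\Upsilon)^*$, we get
$$h=cR^{-1}\phi\Upsilon,\qquad \|h\|^2_{\widehat W}=\int_I cR^{-1}c^*\,dx .$$
The hypothesis forces $c=0$, so $h=0$. ∎

## 5. The Laguerre example

We now recover the application in [KMR, Theorem 11.6].

Fix an integer $m\ge0$, real numbers $\alpha>0$ and $\nu>\max(0,m-1)$, nonzero real numbers $\mu_j$, and numbers $\delta_j>0$. Let $J=\operatorname{diag}(1,\dots,N)$, and let $L_n^{(\beta)}$ denote the scalar Laguerre polynomials. On $I=(0,\infty)$ define a lower triangular matrix $\mathsf L$ and a weight $W$ by
$$\mathsf L_{ij}=\frac{\mu_i}{\mu_j}L^{(\alpha+j)}_{i-j}(x)\quad(i\ge j),\qquad W=\mathsf L\,\operatorname{diag}\bigl(\delta_jx^{\nu+j}e^{-x}\bigr)\,\mathsf L^* .$$
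The operator $T_0$ is determined by
$$(fT_0)\mathsf L=xg''+g'(\nu+J+1-x)+g(\alpha-\nu-J),\qquad g=f\mathsf L. \tag{8}$$
By [KR, Proposition 4.3 and its proof], $T_0$ has polynomial coefficients with $F_2=x$, is symmetric on $\mathrm{Pol}$, and satisfies $P_nT_0=\Gamma_nP_n$ for constant matrices $\Gamma_n$.

The seed chosen in [KMR] is $\phi=x^{-\nu-J}\Phi$, where $\Phi$ is lower triangular with entries
$$\Phi_{ik}=\frac{\kappa_i}{\mu_k}\,\frac{(-\alpha-i)_{i-k}}{(i-k)!}\;{}_2F_2\!\left(\begin{matrix}-m,\ -\alpha-k\\ 1-\nu-i,\ -\alpha-i\end{matrix};x\right),\qquad \kappa_i=\frac{(-1)^{i-1}(i-1)!\,\mu_1}{(\alpha+2)_{i-1}} .$$
Write $[t^d]$ for the coefficient of $t^d$. The identity $(z)_s(z+s)_r=(z)_r(z+r)_s$ and the binomial series turn this definition into
$$\Phi_{ik}=\frac{\kappa_i}{\mu_k}\,[t^{i-k}]\,(1-t)^{\alpha+i}\,y_i\!\left(\frac{x}{1-t}\right),\qquad y_i(x)=\sum_{r=0}^m\frac{(-m)_r\,x^r}{(1-\nu-i)_r\,r!}. \tag{9}$$
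Formula (9) makes sense for every $\alpha>0$.

The polynomial $y_i$ is a multiple of $L_m^{(-\nu-i)}$, and all its coefficients are positive because $\nu>m-1$. Since $\Phi_{ii}=\kappa_iy_i/\mu_i$, the matrix $\Phi$ has degree $m$ and an invertible leading coefficient $\Phi_\infty$. Also, $\Delta=\det\Phi$ has no zero on $[0,\infty)$. Take $\Upsilon=x\Delta$, so that $\widehat W=W/(x\Delta^2)$.

**Corollary 3.** *For these data, the conclusions of Theorem 1 hold with $\lambda=\alpha-m$. The polynomial $\widehat P_n$ has degree $mN+n$ and an invertible leading coefficient. The rows of the $\widehat P_n$ span a dense subspace of $L^2(\widehat W)$.*

*Proof.* **The seed equation.** We verify the form of $\phi\mathsf L$ noted in [KMR, Remark 9.3]. The Laguerre generating function gives
$$\mathsf L_{kj}=\frac{\mu_k}{\mu_j}\,[t^{k-j}]\,(1-t)^{-\alpha-j-1}e^{\,x-x/(1-t)} .$$
Put $d=i-j\ge0$ and $h(x)=e^{-x}y_i(x)$. Multiplying by (9) and summing over $k$ gives
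$$(\Phi\mathsf L)_{ij}=\frac{\kappa_i}{\mu_j}e^x\,[t^d]\,(1-t)^{d-1}h\!\left(\frac x{1-t}\right)=\frac{\kappa_i}{\mu_j}e^x\,\frac{x^d}{d!}\,h^{(d)}(x).$$
The second equality holds for each monomial $h=x^r$ by the binomial series, and hence for every entire $h$.

Since $(e^{-x}L_m^{(\beta)})'=-e^{-x}L_m^{(\beta+1)}$, every entry in column $j$ of $\phi\mathsf L$ is a constant multiple of $g=x^{-\beta}L_m^{(-\beta)}$, where $\beta=\nu+j$. Laguerre's equation gives
$$xg''+(\beta+1-x)g'=(\beta-m)g .$$
So (8) yields $\phi T_0=(\alpha-m)\phi$.

**The other hypotheses.** The map $f\mapsto f\mathsf L$ is a bijection of $\mathrm{Pol}$. It is also unitary from $L^2(W)$ onto a direct sum of scalar Laguerre spaces. Hence $\mathrm{Pol}$ is dense. The symmetric operator $T_0$ preserves the polynomials of degree at most $n$ for each $n$. It therefore has a complete orthogonal system of eigenvectors in $\mathrm{Pol}$ and is essentially self-adjoint. This gives (H1).

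Next,
$$xU=\Phi^{-1}\bigl(x\Phi'-(\nu+J)\Phi\bigr), \tag{10}$$
so $U\Upsilon$ is a polynomial. The weight $W$ is $O(x^{\nu+1})$ at $0$ and decays exponentially at $\infty$, while $\phi$ and $\phi'$ grow at most polynomially at $\infty$. Also $WF_2^*(\Upsilon^{-1})^*=W/\Delta$. This gives (H2), (H4), and (H3) at $\infty$.

**Degrees.** We have $\widehat P_n=\Delta\,(xP_n'-P_n\,xU)$. By (10),
$$\lim_{x\to\infty}x^{-mN-n}\widehat P_n=(\det\Phi_\infty)\,\Phi_\infty^{-1}(n-m+\nu+J)\,\Phi_\infty .$$
This matrix is invertible because $\nu>m-1$.

**Completeness.** Here $\Omega=I$, and $R=x\phi W\phi^*$ is positive definite and tends to $0$ at $\infty$. For $c\neq0$ we get $cR^{-1}c^*\ge|c|^2/\|R\|\to\infty$, so Proposition 2(b) applies. ∎

## References

[BDZ] I. Bono Parisi, A. J. Durán, I. N. Zurrián, *Using quasi-Darboux transformations to construct exceptional matrix polynomials*, arXiv:2510.13487.

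[Co] W. A. Coppel, *Disconjugacy*, Lecture Notes in Mathematics 220, Springer, 1971.

[DG] A. J. Durán, F. A. Grünbaum, *Orthogonal matrix polynomials satisfying second-order differential equations*, Int. Math. Res. Not. 2004, no. 10, 461–484.

[EGR] P. Etingof, I. Gelfand, V. Retakh, *Factorization of differential operators, quasideterminants, and nonabelian Toda field equations*, Math. Res. Lett. 4 (1997), 413–425.

[GKM] D. Gómez-Ullate, N. Kamran, R. Milson, *Exceptional orthogonal polynomials and the Darboux transformation*, arXiv:1002.2666.

[GV] V. M. Goncharenko, A. P. Veselov, *Monodromy of the matrix Schrödinger equations and Darboux transformations*, J. Phys. A 31 (1998), 5315–5326.

[Ha] P. Hartman, *Self-adjoint, non-oscillatory systems of ordinary, second order, linear differential equations*, Duke Math. J. 24 (1957), 25–35.

[KMR] E. Koelink, L. Morey, P. Román, *Matrix exceptional Laguerre polynomials*, arXiv:2306.03223. Numbering refers to the arXiv version.

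[KR] E. Koelink, P. Román, *Matrix valued Laguerre polynomials*, arXiv:1811.06592.

[Re] W. T. Reid, *Principal solutions of non-oscillatory self-adjoint linear differential systems*, Pacific J. Math. 8 (1958), 147–169.
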